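# Obstacle problems with (p,q)-growth: short proofs of higher integrability and Lipschitz regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of both main theorems of C. De Filippis on non-autonomous obstacle problems with $(p,q)$-growth. Higher integrability and fractional differentiability follow by comparing the minimizer with its own local average, without approximating problems. The Lipschitz bound follows from one level-set estimate for a directional derivative, without linearization, penalization or prior regularity theory. Neither proof needs an assumption on the Lavrentiev gap, and the second needs only a Lipschitz obstacle.

## 1. Results

Let $\Omega\subset\mathbb R^n$ be bounded and open, $n\ge2$. Let $1<p\le q$, $0<\nu\le L$ and $\mu\in[0,1]$. Let $F(x,z)$ be a Carathéodory integrand, $C^1$ in $z$, with
$$\nu|z|^p\le F(x,z)\le L(1+|z|)^q .$$
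Conditions involving $x$ are required only outside a null set. Put
$$\mathcal F(w;B)=\int_BF(x,Dw)\,dx,\qquad V(z)=(\mu^2+|z|^2)^{\frac{p-2}4}z .$$

Given an obstacle $\psi$, a *minimizer* is a function $v\in W^{1,p}_{\rm loc}(\Omega)$ with $v\ge\psi$ and locally finite energy, such that $\mathcal F(v;B)\le\mathcal F(w;B)$ for every ball $B\Subset\Omega$ and every $w\in v+W_0^{1,p}(B)$ with $w\ge\psi$. This includes the solutions of the Dirichlet obstacle problem studied in [1].

**Theorem 1.** *Let $0<\alpha\le1$, $q/p<1+\alpha/n$ and $\psi\in W^{1+\alpha,q}(\Omega)$. Assume*
$$(F_z(x,z)-F_z(x,z'))\cdot(z-z')\ge\nu(\mu^2+|z|^2+|z'|^2)^{\frac{p-2}2}|z-z'|^2,\tag{H1}$$
$$|F_z(x,z)-F_z(y,z)|\le L|x-y|^\alpha(1+|z|)^{q-1}.\tag{H2}$$
*Then every minimizer satisfies $Dv\in L^d_{\rm loc}$ for $1\le d<\frac{np}{n-\alpha}$, and $V(Dv)\in W^{\beta,2}_{\rm loc}$ for $0<\beta<\frac\alpha2$. If $B_R\Subset\Omega$ and $R\le1$, then*
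$$\|Dv\|_{L^d(B_{R/2})}\le CR^{-\theta}\big(1+\mathcal F(v;B_R)\big)^\gamma .$$
*Here $\theta,\gamma$ depend only on $n,p,q,\alpha$, and $C$ depends also on $\nu,L,d,\|\psi\|_{W^{1+\alpha,q}}$.*

**Theorem 2.** *Let $s>n$, $\sigma=\frac1n-\frac1s$, $q/p<1+\sigma$ and $\psi\in W^{1,\infty}(\Omega)$. Assume that $F(x,\cdot)$ is $C^2$ away from $0$ and, with $H=(\mu^2+|z|^2)^{1/2}$, that*
$$\nu H^{p-2}I\le F_{zz}(x,z)\le L(H^{p-2}+H^{q-2})I,\tag{H3}$$
$$F_z(\cdot,z)\in W^{1,s}(\Omega),\qquad |D_xF_z(x,z)|\le g(x)(1+|z|)^{q-1},\quad g\in L^s(\Omega).\tag{H4}$$
*Then every minimizer is locally Lipschitz. If $B_R\Subset\Omega$ and $\rho<R\le1$, then on the concentric ball $B_\rho$,*
$$\|Dv\|_{L^\infty(B_\rho)}\le2+2\|D\psi\|_\infty+C\left(\frac{1+\mathcal F(v;B_R)}{(R-\rho)^n}\right)^{1/\kappa},\qquad \kappa=p-\frac{q-p}\sigma>0,$$
*where $C=C(n,p,q,s,\nu,L,\|g\|_s)$.*

These statements contain Theorems 1 and 2 of [1], including the estimates. As in the proofs there, radii are at most $1$. Larger balls follow by covering, with constants depending also on $\operatorname{diam}\Omega$. (The space $W^{\beta,2}$ is written $W^{2,\beta}$ in the statement in [1].)

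### Previous work

The unconstrained results go back to Esposito, Leonetti and Mingione [2] for Hölder coefficients, and to [3, 4] for Sobolev coefficients.

De Filippis [1] proved both theorems assuming that the Lavrentiev gap vanishes at $v$. For Theorem 2 she also assumed $\psi\in W^{2,\infty}$ and, when $p<2$, integrability of a negative power of $\mu^2+|D\psi|^2$. Her first proof applies difference quotients to regularized problems and passes to the limit. Her second uses a two-parameter regularization, Lipschitz and $W^{2,2}$ theory for standard-growth obstacle problems, identification of the obstacle measure, and Moser iteration.

Related Lipschitz results [5, 6, 7] still require second derivatives of $\psi$. Koch [8] proved global higher integrability for relaxed minimizers by penalization. Recently Giova, Grimaldi and Torricelli [9] treated Lipschitz obstacles for autonomous integrands with $p=q$. They work above the gradient level $\|D\psi\|_\infty$, as we do, and use penalization, classical regularity theory and Moser iteration.

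### What is new

- **Theorem 1 is proved directly for $v$.** Apart from a midpoint, we use one competitor. There is no variational inequality, regularized problem, absorption lemma or limit passage.
- **Theorem 2 is proved using only $W^{1,2}$ information on the approximations.** We make $F$ quadratic beyond a level $T$. The ellipticity then depends on $\min\{|Du|,T\}$, which is bounded for free, and one estimate repeatedly halves this bound. The obstacle enters that estimate only through a one-line admissibility check.
- **The statements are stronger.** The Lavrentiev hypothesis disappears, and a Lipschitz obstacle suffices in Theorem 2. Section 5 shows that the same proof gives Lipschitz continuity when $q/p=1+\sigma$.

Some underlying ideas are known. Deriving translation estimates from energy comparison follows Savaré [10]. Jensen inequalities with a multiplicative constant, and their use in excluding Lavrentiev gaps, appear in [11, 12]. Our Lemma 3 has constant one and an explicit error, which lets it yield regularity. Comparison with translates, truncation of integrands and De Giorgi's iteration are classical.

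Beyond the direct method and elementary inequalities, we use only the Sobolev inequality and its fractional version [13].

## 2. Jensen's inequality with an error term

In both theorems $F$ is strictly convex in $z$, so its growth bound gives $|F_z|\le C(1+|z|)^{q-1}$. By Morrey's inequality, (H4) implies (H2) on every ball in $\Omega$, with $\alpha=n\sigma$ and constant $C\|g\|_s$. Thus this section applies to both theorems.

Replacing $F$ by $F-F(x,0)+L$ preserves minimizers and increases $F$ by at most $L$. So we assume that **$F(x,0)$ is constant**. Integrating (H2) then gives
$$|F(x,z)-F(y,z)|\le C|x-y|^\alpha(1+|z|)^q .$$

For $h\in\mathbb R^n$ with $\varepsilon=|h|\in(0,1]$, let $f_h(x)$ be the **mean of $f$ over the ball with diameter $[x,x+h]$**. This ball lies in $B_\varepsilon(x)$. Averaging commutes with $D$, and
$$f_h(x)=f_{-h}(x+h).\tag{1}$$
For $p\le r\le q$, Young's convolution inequality gives
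$$\begin{aligned}\|f_h\|_{L^q(B_t)}&\le C\varepsilon^{\frac nq-\frac nr}\|f\|_{L^r(B_{t+\varepsilon})},\\ \|f_h-f\|_{L^q(B_t)}&\le C\varepsilon^{1+\frac nq-\frac nr}\|Df\|_{L^r(B_{t+\varepsilon})}.\end{aligned}\tag{2}$$
For the second line, use $|f_h(x)-f(x)|\le C\int_{B_\varepsilon(x)}|Df(y)||x-y|^{1-n}dy$ and $\frac1r-\frac1q<\frac1n$.

The relevant decay exponent is
$$a(r)=\alpha-n\Big(\frac qr-1\Big).$$
It is increasing and $a(q)=\alpha$. The assumption on $q/p$ says exactly that $a(p)>0$.

**Lemma 3.** *If $f$ is an integrable vector field on $B_\varepsilon(x)\subset\Omega$, then*
$$F(x,f_h(x))\le\big(F(\cdot,f)\big)_h(x)+C\varepsilon^\alpha\big(1+|f|_h(x)\big)^q .$$

*Proof.* Let $z=f_h(x)$. For $y\in B_\varepsilon(x)$, convexity and (H2) give
$$\begin{aligned}F(y,f(y))&\ge F(y,z)+F_z(y,z)\cdot(f(y)-z)\\&\ge F(x,z)+F_z(x,z)\cdot(f(y)-z)-C\varepsilon^\alpha(1+|z|)^{q-1}(1+|z|+|f(y)|).\end{aligned}$$
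Average in $y$ over the ball with diameter $[x,x+h]$. The linear term vanishes, and $|z|\le|f|_h(x)$. ∎

## 3. Proof of Theorem 1

We use the elementary equivalence
$$|V(z)-V(z')|^2\simeq(\mu^2+|z|^2+|z'|^2)^{\frac{p-2}2}|z-z'|^2,\tag{3}$$
obtained by integrating $DV$ along the segment from $z'$ to $z$. It implies
$$F(x,z)+F(x,z')-2F\big(x,\tfrac{z+z'}2\big)\ge c|V(z)-V(z')|^2.\tag{4}$$
Indeed, write $z,z'=z_0\pm\omega$. The left side equals $\int_0^1(F_z(x,z_0+t\omega)-F_z(x,z_0-t\omega))\cdot\omega\,dt$. The integrand is nonnegative, and we apply (H1) for $t\ge\frac12$.

Fix $B_R\Subset\Omega$ with $R\le1$. Write $\mathcal F=\mathcal F(\cdot\,;B_R)$ and $E=1+\mathcal F(v)$.

**Lemma 4.** *Let $p\le r\le q$, $t+3\delta\le R$ and $Dv\in L^r(B_{t+3\delta})$. Put $K=E+\|Dv\|^q_{L^r(B_{t+3\delta})}$. For $0<|h|\le\delta$,*
$$\int_{B_t}|V(Dv(x+h))-V(Dv(x))|^2dx\le C\delta^{-q}K|h|^{a(r)}.$$

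*Proof.* Take $0\le\zeta\le1$ with $\zeta=1$ on $B_{t+\delta}$, $\zeta=0$ outside $B_{t+2\delta}$, and $|D\zeta|\le1/\delta$. Set
$$\eta=\zeta^q,\qquad u=v-\psi\ge0,\qquad w=v+\eta(u_h-u).$$
The function $w$ is admissible, since $w-\psi=(1-\eta)u+\eta u_h\ge0$. Where $\eta=0$ we have $Dw=Dv$ a.e. Elsewhere
$$Dw=(1-\eta)Dv+\eta(Dv_h+\xi),\qquad \xi=D\psi-D\psi_h+(u_h-u)\frac{D\eta}\eta .$$

All errors will be controlled by $N=1+|Dv|_h+\varepsilon^{-\alpha}|\xi|$. First,
$$\|D\psi-D\psi_h\|_{L^q(B_{t+2\delta})}\le C\varepsilon^\alpha .$$
For $\alpha<1$ this follows from Jensen's inequality and the definition of the Gagliardo seminorm. For $\alpha=1$ it follows from (2). Since $\eta|D\eta/\eta|^q\le(q/\delta)^q$, (2) now gives
$$\varepsilon^\alpha\int\eta N^q\le C\delta^{-q}K\varepsilon^{a(r)}.\tag{5}$$
By the bound on $F_z$ and (3),
$$|F(x,Dv_h+\xi)-F(x,Dv_h)|+|V(Dv_h+\xi)-V(Dv_h)|^2\le CN^{q-1}|\xi|\le C\varepsilon^\alpha N^q.\tag{6}$$

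Let $\Phi=F(\cdot,Dv)$. Convexity, (6) and Lemma 3 yield
$$F(x,Dw)-\Phi\le\eta(\Phi_h-\Phi)+C\varepsilon^\alpha\eta N^q .$$
Moreover $\int\eta(\Phi_h-\Phi)=\int(\eta_{-h}-\eta)\Phi\le q\delta^{-1}\varepsilon E$. The midpoint $(v+w)/2$ is admissible, so (4), minimality and (5) give
$$\begin{aligned}c\int_{B_R}|V(Dw)-V(Dv)|^2&\le\mathcal F(w)+\mathcal F(v)-2\mathcal F\big(\tfrac{v+w}2\big)\\&\le\mathcal F(w)-\mathcal F(v)\le C\delta^{-q}K\varepsilon^{a(r)}.\end{aligned}$$

On $B_{t+\delta}$ we have $Dw=Dv_h+\xi$. Hence, by (5) and (6),
$$\int_{B_{t+\delta}}|V(Dv)-V(Dv_h)|^2\le C\delta^{-q}K\varepsilon^{a(r)}.$$
Apply this to $h$ and $-h$. By (1), $Dv_h(x)=Dv_{-h}(x+h)$, and the triangle inequality finishes the proof. ∎

**Conclusion.** Let $0<2\beta<a(r)$ and $\delta\le t$. Multiply the estimate of Lemma 4 by $|h|^{-n-2\beta}$ and integrate over $|h|\le\delta$. For $|h|>\delta$, use $\|V(Dv)\|^2_{L^2(B_t)}\le CE$. This bounds the Gagliardo seminorm $[V(Dv)]_{\beta,2;B_t}$.

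The fractional Sobolev inequality [13] states that
$$\|f\|_{L^{2n/(n-2\beta)}(B_t)}\le C\big([f]_{\beta,2;B_t}+t^{-\beta}\|f\|_{L^2(B_t)}\big).$$
Since $|z|^p\le C(1+|V(z)|^2)$, we obtain
$$\|V(Dv)\|^2_{W^{\beta,2}(B_t)}+\|Dv\|^p_{L^{\tilde r}(B_t)}\le C\delta^{-q-2}\big(E+\|Dv\|^q_{L^r(B_{t+3\delta})}\big),\qquad \tilde r=\frac{np}{n-2\beta}.\tag{7}$$

The choice $2\beta=a(r)-a(p)/2$ gives a fixed gain:
$$\frac1r-\frac1{\tilde r}=\frac{\alpha-n(q-p)/r-a(p)/2}{np}\ge\frac{a(p)}{2np}.$$
Start from $r=p$, where $\|Dv\|_{L^p(B_R)}^p\le E/\nu$, and repeatedly replace $r$ by $\min\{\tilde r,q\}$. We reach $r=q$ after $J=J(n,p,q,\alpha)$ steps. One more use of (7), now with any $\beta<a(q)/2=\alpha/2$, gives both regularity assertions.

Taking $\delta=R/(6J+6)$ at every step, we end on $B_{R/2}$ with the stated estimate. The powers of $R$ and $E$ do not depend on the last choice of $\beta$. Exponents $d\le p$ follow from Hölder's inequality. ∎

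## 4. Proof of Theorem 2

Put $\ell=\|D\psi\|_\infty$ and fix $B=B_R\Subset\Omega$ with $R\le1$. For $T\ge2$, let
$$m=m(z)=\min\{\max\{|z|,1\},T\}.$$
Constants are independent of $T$ unless they carry the subscript $T$.

### 4.1. A quadratic truncation

**Lemma 5.** *There is a Carathéodory integrand $G=G^T\ge0$, of class $C^2$ in $z$, such that:*

(a) *$G\ge F$ for $|z|\le2T$, and $G\le F+CT^{-1}(1+|z|)^{q-1}$ for $|z|\le T$;*

(b) *for all $z$, $\ c_TI\le G_{zz}\le C_TI$ and $|D_xG_z|\le Cg\,m^{q-1}$;*

(c) *for $|z|\ge1$, $\ c\,m^{p-2}I\le G_{zz}\le Cm^{q-2}I$ and $G\ge c\,m^{p-2}|z|^2$.*

*Proof.* Let $\tilde F$ be the convolution of $F$ in $z$ with an even mollifier supported in $B_{1/T}$. Then
$$F\le\tilde F\le F+CT^{-1}(1+|z|)^{q-1}.$$
By (H3), $F_{zz}$ is locally integrable in $z$, and $\tilde F_{zz}$ is its mollification. Hence $c_TI\le\tilde F_{zz}\le C_TI$ for $|z|\le1$, and $c|z|^{p-2}I\le\tilde F_{zz}\le C|z|^{q-2}I$ for $|z|\ge1$. The growth bounds on $F$, $F_z$ and $D_xF_z$ pass to $\tilde F$. Since $F(x,0)$ is constant, also $|D_x\tilde F|\le Cg(1+|z|)^q$.

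Let $\Gamma(z)=(|z|-1)_+^3/|z|$. This $C^2$ function vanishes for $|z|\le1$. For $|z|=t\ge1$, its Hessian has eigenvalues $2-2t^{-3}$ and $2-3t^{-1}+t^{-3}$. These lie in $[0,2]$, and in $[\frac12,2]$ when $t\ge2$. Also $\Gamma\ge|z|^2/8$ for $|z|\ge2$.

Take a cutoff $\chi\in C_c^\infty(B_3(0);[0,1])$ equal to $1$ on $B_2(0)$, and set
$$G(x,z)=\chi(z/T)\tilde F(x,z)+\Lambda T^q\,\Gamma(z/T).$$
For $|z|\ge2T$, the Hessian of the first term has norm at most $C_1T^{q-2}$. Choosing $\Lambda=4C_1$ gives $G_{zz}\simeq T^{q-2}I$ and $G\ge cT^{q-2}|z|^2$ there.

For $|z|\le2T$, the first term is $\tilde F$. The second is convex, vanishes for $|z|\le T$, and has Hessian at most $CT^{q-2}I$. Finally, $G$ does not depend on $x$ for $|z|\ge3T$. These facts give (a)–(c). ∎

### 4.2. The gradient bound

**Proposition 6.** *Let $u\in W^{1,2}(B)$, $u\ge\psi$, minimize $\int_BG(x,Du)$ among functions above $\psi$ with the same boundary values. Let $E$ be its energy. There is $C_*$, independent of $T$, such that for $\rho<R$ and*
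$$M_0=1+\ell+C_*\big(E/(R-\rho)^n\big)^{1/\kappa},$$
*the condition $T\ge M_0$ implies $|Du|\le2M_0$ a.e. in $B_\rho$.*

*Proof.* Fix a unit vector $e$. Write $w=e\cdot Du$ and $m=m(Du)$.

**Step 1: a level-set inequality.** We claim that, for $k\ge1+\ell$ and $\eta\in C_c^1(B;[0,1])$, the function $\eta(w-k)_+$ belongs to $W_0^{1,2}(B)$ and
$$\int m^{p-2}|D(\eta(w-k)_+)|^2\le C\int_{\{w\ge k\}}\Big(m^{q-2}|D\eta|^2(w-k)^2+m^{2q-p}\eta^2g^2\Big).\tag{8}$$

For small $\tau>0$ put
$$w^\tau=\frac{u(\cdot+\tau e)-u}\tau,\qquad U=(w^\tau-k)_+,\qquad\varphi=\eta^2U .$$
The competitor $u+\tau\varphi-\tau\varphi(\cdot-\tau e)$ is admissible. Indeed, wherever it differs from $u$, it is at least
$$\min\{u(x),\,u(x-\tau e)+k\tau\}\ge\psi(x),$$
because $k\ge\ell$. The first variation towards this competitor is nonnegative. After a change of variables, this says
$$\int(A_\tau Dw^\tau+b_\tau)\cdot D\varphi\le0,$$
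where
$$\begin{aligned}A_\tau(x)&=\int_0^1G_{zz}\big(x,(1-t)Du(x)+tDu(x+\tau e)\big)\,dt,\\ b_\tau(x)&=\tau^{-1}\big[G_z(x+\tau e,Du(x+\tau e))-G_z(x,Du(x+\tau e))\big].\end{aligned}$$
By Lemma 5(b), applied to rational $z$ and extended by continuity in $z$,
$$|b_\tau(x)|\le Cg^\tau(x)\,m(Du(x+\tau e))^{q-1}\quad\text{a.e.},\qquad g^\tau(x)=\int_0^1g(x+t\tau e)\,dt .$$

We have $D\varphi=\eta(D(\eta U)+UD\eta)$ and, since $A_\tau$ is symmetric,
$$A_\tau Dw^\tau\cdot D\varphi=|A_\tau^{1/2}D(\eta U)|^2-U^2|A_\tau^{1/2}D\eta|^2 .$$
Young's inequality therefore gives
$$\int|A_\tau^{1/2}D(\eta U)|^2\le3\int U^2|A_\tau^{1/2}D\eta|^2+2\int_{\{w^\tau>k\}}\eta^2|A_\tau^{-1/2}b_\tau|^2.\tag{9}$$

Along a sequence $\tau\to0$, the functions $Du(\cdot+\tau e)$, $w^\tau$, $g^\tau$ converge a.e. on $\operatorname{supp}\eta$ to $Du$, $w$, $g$, with a common $L^2$ majorant. By (b), $A_\tau^{\pm1/2}\to A^{\pm1/2}$ boundedly a.e., where $A=G_{zz}(x,Du)$.

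Thus (9) bounds $\eta U$ in $W_0^{1,2}$, and $A_\tau^{1/2}D(\eta U)\rightharpoonup A^{1/2}D(\eta(w-k)_+)$ in $L^2$. Use lower semicontinuity on the left of (9) and the reverse Fatou lemma on the right. Since $|Du|\ge1$ on $\{w\ge k\}$, Lemma 5(c) gives (8).

**Step 2: halving a bound.** We claim that there is $C_0$ such that, for $1+\ell\le M\le T$ and $B_r(x_0)\subset B$,
$$m\le4M\text{ in }B_r(x_0)\ \text{ and }\ M^\kappa r^n\ge C_0E\quad\Longrightarrow\quad|Du|\le2M\text{ in }B_{r/2}(x_0).\tag{10}$$

On $\{w\ge M\}\cap B_r(x_0)$ we have $M\le m\le4M$, so the weights in (8) are comparable to constants. Let $f(y)=w(x_0+ry)/M$ on $B_1=B_1(0)$. For $k\ge1$ and cutoffs $\eta$ in $B_1$, (8) and Hölder's inequality give
$$\int|D(\eta(f-k)_+)|^2\le C\Theta\Big(\int|D\eta|^2(f-k)_+^2+|\{f\ge k\}\cap\operatorname{supp}\eta|^{1-\frac2s}\Big),$$
where
$$\Theta=M^{q-p}+M^{2(q-p)}r^{2n\sigma}\|g\|_{L^s(B)}^2\ge1 .$$

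Set $k_i=2-2^{-i}$, $t_i=\frac12+2^{-i-1}$ and $Y_i=\int_{B_{t_i}}(f-k_i)_+^2$. The set $S_i=\{f\ge k_{i+1}\}\cap B_{t_i}$ has measure at most $4^{i+1}Y_i$. Take $\eta$ supported in $B_{t_i}$, equal to $1$ on $B_{t_{i+1}}$, with $|D\eta|\le C2^i$. Apply the Sobolev inequality in the form $\int\phi^2\le C|\{\phi\ne0\}|^{2/n}\int|D\phi|^2$ to $\phi=\eta(f-k_{i+1})_+$. If $Y_0\le1$, we get
$$Y_{i+1}\le C\Theta|S_i|^{2/n}\big(4^iY_i+|S_i|^{1-2/s}\big)\le C\,16^i\,\Theta\,Y_i^{1+2\sigma}.$$
If $\Theta Y_0^{2\sigma}$ is small enough, then $Y_0\le1$, and induction gives $Y_i\le16^{-i/(2\sigma)}Y_0\to0$. Hence $f\le2$ on $B_{1/2}$.

By the lower bound on $G$ in Lemma 5(c), $Y_0\le Cr^{-n}M^{-p}E$. So it suffices that
$$\Theta\,(r^{-n}M^{-p}E)^{2\sigma}\le c_0\tag{11}$$
for a small constant $c_0$. Since $\Theta\le CM^{2(q-p)}$, the left side is at most $C(r^{-n}M^{-\kappa}E)^{2\sigma}$. Thus (11) holds when $C_0$ is large. Letting $e$ range over a countable dense set proves (10).

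**Step 3: descending from $T$.** Put
$$M_j=2^jM_0,\qquad r_j=(1-2^{-\kappa/n})\,2^{-j\kappa/n}(R-\rho),\qquad\rho_j=\rho+\sum_{0\le i<j}r_i<R .$$
For $C_*$ large, $M_j^\kappa r_j^n=M_0^\kappa r_0^n\ge C_0E$ for every $j$.

The assertion "$m\le2M_j$ in $B_{\rho_j}$" is trivial when $M_j>T$. Suppose it holds for $j+1$ and $M_j\le T$. Applying (10) to the balls $B_{r_j}(x_0)$ with $x_0\in B_{\rho_j}$ gives $|Du|\le2M_j$ in $B_{\rho_j}$, and hence the assertion for $j$. Descending to $j=0$ proves the proposition. ∎

### 4.3. Passage to the limit

Take $h_j\to0$ and set $v_j=v_{h_j}+\ell|h_j|$. These functions are Lipschitz on $B$, lie above $\psi$, and converge to $v$ in $W^{1,p}(B)$. Lemma 3 and (2) give
$$\mathcal F(v_j;B)\le\mathcal F(v;B_{R+|h_j|})+C|h_j|^{a(p)}\big\|1+|Dv|\big\|^q_{L^p(B_{R+|h_j|})}=\mathcal F(v;B)+o(1).\tag{12}$$

By Lemma 5(a), we can choose $T_j\to\infty$ so that $G_j=G^{T_j}$ satisfies
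$$\int_BG_j(x,Dv_j)\le\mathcal F(v_j;B)+1/j .$$
Let $u_j$ minimize the $G_j$-energy over $\{u\in v_j+W_0^{1,2}(B):u\ge\psi\}$. Its energy $E_j$ satisfies $\limsup E_j\le\mathcal F(v;B)$.

Let $p_0=\min\{p,2\}$. By Lemma 5(c), $G_j\ge c|z|^{p_0}$ for $|z|\ge1$. So a subsequence of $u_j$ converges weakly in $W^{1,p_0}(B)$ to some $u\ge\psi$ with the same trace as $v$.

Fix $\rho<R$. For large $j$, Proposition 6 applies and gives
$$\|Du_j\|_{L^\infty(B_\rho)}\le2+2\ell+2C_*\big(E_j/(R-\rho)^n\big)^{1/\kappa}\le2T_j.\tag{13}$$
Hence $F(x,Du_j)\le G_j(x,Du_j)$ on $B_\rho$, and lower semicontinuity gives $\mathcal F(u;B_\rho)\le\mathcal F(v;B)$.

Letting $\rho\uparrow R$, we find $\mathcal F(u;B)\le\mathcal F(v;B)$. In particular $u\in v+W_0^{1,p}(B)$. Minimality of $v$ and strict convexity force $u=v$. Passing to the limit in (13) proves Theorem 2. ∎

## 5. The limit case

**Corollary 7.** *Under the other hypotheses of Theorem 2, minimizers are locally Lipschitz also when $q/p=1+\sigma$.*

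*Proof.* The strict inequality was used in two places.

First, it made the error in (12) tend to zero. When $a(p)=0$, (2) still gives $\varepsilon^\alpha\|f_h\|_q^q\le C\|f\|_p^q$. Splitting $f=1+|Dv|$ into a bounded function and one with small $L^p$ norm shows that $\varepsilon^\alpha\|f_h\|_q^q\to0$. So Lemma 3 still yields $\mathcal F(v_j;B)\le\mathcal F(v;B)+o(1)$.

Second, it gave (11) with a positive exponent $\kappa$. When $q-p=p\sigma$, the left side of (11) equals
$$(r^{-n}M^{-p/2}E)^{2\sigma}+\|g\|_{L^s(B)}^2E^{2\sigma}.$$
On a small enough ball $B$, the second term is at most $c_0/2$ for $E=E_j$ and all large $j$. Then (10) holds with $p/2$ in place of $\kappa$, and the rest of the proof is unchanged. ∎

For unconstrained integrands depending on $x$ and $|z|$, this limit case is treated in [14] under the stronger assumption $g\in L^s\log^\lambda L$ with $\lambda>0$.
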